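\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\HH}{{\mathbb H}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Dc}{{\cal D}}
\newcommand{\Nc}{{\cal N}}
\newcommand{\Kc}{{\cal K}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\Re}{{\rm Re\,}}

\begin{document}

\begin{center}
{\LARGE\bf Output feedback stabilization in minimal time\\[0.4ex]
for 1-D unstable wave equations with\\[0.8ex]
boundary control matched disturbance}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} We consider a string that is destabilized at one
end by a negative spring or a negative damper. At the other end, the control
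force is corrupted by an unknown nonlinear function of the state and by an
arbitrary disturbance. Zhou and Weiss stabilized this system exponentially
from the two boundary displacements. With the same measurements and a linear
controller of the same type, we bring the state exactly to zero, at time $4$
for the spring and at time $3$ for the damper. No causal controller is
faster. If the spring and damper coefficients are unknown, then the attainable
settling times are exactly those greater than $4$. If the control is required
to be a single-valued function of the measurements, then exact settling is
impossible, but any prescribed positive decay profile can be enforced from the
same times on. Finally, we show that no single displacement measurement
suffices, and we answer the two open questions of Zhou and Weiss in the
negative.

\section{Introduction}

The plant studied in this paper is the string
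\begin{equation}\label{plant}
\left\{\begin{array}{l}
w_{tt}(x,t)=w_{xx}(x,t),\\[1mm]
w_x(0,t)=-qw(0,t)-pw_t(0,t),\\[1mm]
w_x(1,t)=u(t)+f(w(\cdot,t),w_t(\cdot,t))+d(t),\\[1mm]
y(t)=(y_0(t),y_1(t))=(w(0,t),w(1,t)),
\end{array}\right.
\end{equation}
with $0<x<1$ and $t\ge0$. Here $u$ is the control, $y$ is the measurement,
and $p,q$ are real numbers with $|p|\neq1$. The case $p=0$, $q>0$ is the
{\em negative spring}, and the case $q=0$, $p>0$ is the {\em negative damper}.
The state $X(t)=(w(\cdot,t),w_t(\cdot,t))$ starts from an unknown point $X_0$
of the real Hilbert space $\HH=H^1(0,1)\times L^2(0,1)$, normed by
\[
\|(\phi,\psi)\|^2=\int_0^1[\phi'(x)^2+\psi(x)^2]\dd x+\phi(0)^2 .
\]
The map $f:\HH\to\RR$ and the signal $d\in L^2_{loc}[0,\infty)$ are also
unknown, and $F(t)=f(X(t))+d(t)$ is called the {\em total disturbance}. Our
aim is to determine how fast $X$ can be driven to zero by output feedback, and
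how many measurements this takes.

For $F=0$, the string with a negative spring was stabilized by output feedback
in \cite{KGBS}. For disturbed wave equations, active disturbance rejection
control (ADRC) gave asymptotic stability from three measurements in
\cite{GJ,FG}. The work closest to ours is that of Zhou and Weiss \cite{ZW}.
Their Theorems 4.1 and 5.2 give, for the spring and the damper respectively,
a controller that uses only $y$ and makes $X$ decay at some exponential rate,
for continuous $f$ and for $d$ in $L^\infty$ or $L^2$. In their Remarks 4.2
and 5.1 they ask whether $y_0$ alone suffices (I) to build a state observer
and (II) to stabilize the plant.

Exponential convergence has since been obtained for output tracking
\cite{Zhou}, for further wave systems \cite{MZ,MT}, and for a class of abstract
boundary control systems \cite{HP}. For a string with distributed instability,
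an arbitrary exponential rate is reached in \cite{GHP} by a multivalued
feedback of the full state, when the disturbance is regular and has a known
bound. Minimal times for hyperbolic systems without disturbance, under state
feedback, are studied in \cite{CN,HO}. We know of no earlier result on
finite-time output feedback stabilization of \eqref{plant}, and of no answer
to (I) or (II).

Put
\begin{equation}\label{Tstar}
T_*=4\ \mbox{ if }q\neq0,\qquad T_*=3\ \mbox{ if }q=0 .
\end{equation}
We prove the following.
\begin{itemize}
\item[(a)] A linear time-invariant ADRC controller, initialized from $y(0)$,
gives $X(t)=0$ for all $t\ge T_*$, for every continuous $f$ and every
$d\in L^2_{loc}$. Its disturbance estimate is exact for $t\ge1$
(Theorem \ref{main}). No causal controller, linear or not, has a smaller
settling time, even for small data (Theorem \ref{lower}).
\item[(b)] This controller, like that of \cite{ZW}, is implicit: $u$ is
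determined by the closed loop, but is not a function of $y$. A controller for
which $u$ is a function of $y$ cannot give exact settling. However, for any
continuous $\varphi>0$ there is such a controller with
$\|X(t)\|\le\varphi(t)$ for $t\ge T_*$, for all $X_0$, all $d$ and all locally
Lipschitz $f$ (Theorem \ref{single} and Proposition \ref{limits}).
\item[(c)] Both designs can be carried out without any knowledge of $p$ and
$q$, with any $T>4$ in place of $T_*$. Settling at time $4$ is then impossible
(Theorem \ref{unknown} and Proposition \ref{four}).
\item[(d)] The answer to (I) and (II) is no. For $p\ge0$, no single linear
measurement of the displacement stabilizes the uncertain plant
(Theorems \ref{yzero} and \ref{onesensor}).
\end{itemize}

Several of our tools are borrowed. The estimation and cancellation structure
is that of \cite{FG,ZW}. The description of a string by one free function comes
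from the flatness approach \cite{MRFR}. The predictor is the classical one for
input delays \cite{MO}, and delay representations of the anti-stable string
were used in \cite{BK,Zhou}. Starting on the target surface is the idea of
integral sliding modes \cite{US}. The gain in Section \ref{secsingle} is taken
from funnel control \cite{IRS}, and finite-time least squares identification
was used for adaptive control in \cite{KK}.

Solutions are the usual finite energy ones: $w(x,t)=A(t+x)+B(t-x)$ with
$A,B$ locally in $H^1$, and the boundary conditions hold for almost every $t$.
In particular, $X$ is continuous. Throughout,
\[
a=\frac{1-p}2,\qquad b=\frac{1+p}2,\qquad \lambda=\frac q{2a},
\]
so that $ab\ne0$ and $a+b=1$. Everything below rests on the next proposition,
which is proved in the Appendix.

\begin{proposition}\label{flat}
For each $\tau>0$, the formula
\begin{equation}\label{rep}
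w(x,t)=ah(t+x)+bh(t-x)-\frac q2\int_{t-x}^{t+x}h(s)\dd s
\end{equation}
is a bijection between the functions $h\in H^1(-1,\tau+1)$ and the solutions
on $[0,\tau]$ of the first two equations of \eqref{plant}. We have $y_0=h$ on
$[0,\tau]$. For each $t$, the map $h|_{[t-1,t+1]}\mapsto X(t)$ is an
isomorphism onto $\HH$, and for some $C_0=C_0(p,q)$,
\begin{equation}\label{equiv}
C_0^{-1}\|h\|_{H^1(t-1,t+1)}\le\|X(t)\|\le C_0\|h\|_{H^1(t-1,t+1)} .
\end{equation}
\end{proposition}

We often identify a solution with its function $h$. Prescribing $X_0$ amounts
to prescribing $h$ on $[-1,1]$. The traces at the controlled end are
$y_1=\Dc h$ and $w_x(1,\cdot)=\Nc h$, where
\begin{align}
(\Dc h)(t)&=ah(t+1)+bh(t-1)-\frac q2\int_{t-1}^{t+1}h(s)\dd s,\label{D}\\
(\Nc h)(t)&=a\dot h(t+1)-b\dot h(t-1)-\frac q2\,[h(t+1)+h(t-1)].\label{N}
\end{align}
The plant thus reduces to the single equation $\Nc h=u+F$.

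The disturbance estimator is built in Section \ref{secest}, and the predictor
and the control law in Section \ref{secpred}. Statements (a)--(d) are proved,
in this order, in Sections \ref{secmain}--\ref{secone}.

\section{Disturbance estimator design}\label{secest}

From \eqref{D} and \eqref{N} we obtain
\begin{equation}\label{key}
u(t)+F(t)=\dot y_1(t)-2b\dot h(t-1)-qh(t-1).
\end{equation}
For $t\ge1$ the right-hand side is determined by the measurements. This
suggests the following estimator, driven by $u$, $y_0$ and $y_1$:
\begin{equation}\label{est}
\left\{\begin{array}{l}
W_t(x,t)=-W_x(x,t)\quad(0<x<2),\qquad W(0,t)=y_0(t),\\[1mm]
\dot v(t)=-v(t)+u(t),\\[1mm]
z_t(x,t)=z_x(x,t)\quad(0<x<1),\qquad z(1,t)=y_1(t)-2bW(1,t)-v(t),\\[1mm]
\widehat F(t)=z_x(1,t)-v(t)-qW(1,t).
\end{array}\right.
\end{equation}
Its initial state $(W_0,v_0,z_0)\in H^1(0,2)\times\RR\times H^1(0,1)$ is always
assumed to be {\em compatible}, which means that the boundary conditions hold
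at $t=0$. Each transport equation then has a unique solution that is continuous
in time with values in $H^1$, and it is given by translation. For example,
$W(x,t)=y_0(t-x)$ for $x\le t$ and $W(x,t)=W_0(x-t)$ for $x>t$.

\begin{lemma}\label{lemest}
Along any solution of \eqref{plant} and \eqref{est},
\begin{equation}\label{Fhat}
\widehat F(t)=\dot y_1(t)+2bW_x(1,t)-qW(1,t)-u(t),
\end{equation}
and $\widehat F(t)=F(t)$ for almost every $t\ge1$. If
$\|X(t)\|+\|u\|_{L^2(t,t+1)}$ is bounded, or tends to zero, or decays
exponentially, then the state of \eqref{est} does the same.
\end{lemma}

\begin{proof}
We have $z_x(1,t)=\frac{\rm d}{{\rm d}t}z(1,t)=\dot y_1+2bW_x(1,t)+v-u$, which
gives \eqref{Fhat}. For $t\ge1$ we have $W(1,t)=h(t-1)$ and
$W_x(1,t)=-\dot h(t-1)$, so $\widehat F=F$ by \eqref{key}.

Each of the three properties passes to $\|v\|_{H^1(t,t+1)}$, because
$v(t)=e^{-t}v_0+\int_0^te^{s-t}u(s)\dd s$ and $\dot v=u-v$. It passes to
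$\|y\|_{H^1(t,t+1)}$ by \eqref{equiv} and \eqref{D}. It then passes to $W$ and
$z$, which are translates of their boundary data.
\end{proof}

\section{Predictor and controller design}\label{secpred}

By \eqref{equiv}, $X(t)=0$ for all $t\ge T$ if and only if $h(t+1)=0$ for all
$t\ge T-2$. We therefore want to compute $h(t+1)$ at time $t$, as early as
possible. For $t\ge1$ put
\[
S(t)=\int_{t-2}^th(s)\dd s,\qquad \theta(t)=y_1(t)-y_0(t-1).
\]
Since $a+b=1$, the identity $y_1=\Dc h$ is a scalar differential equation with
a delayed input:
\begin{equation}\label{ode}
a\dot S(t+1)-\frac q2S(t+1)=\theta(t),\qquad t\ge1 .
\end{equation}
We store $\theta$ in one more transport equation, with a compatible initial
state $Y_0\in H^1(0,1)$, and define the {\em predictor} $\sigma$ by
\begin{equation}\label{pred}
\left\{\begin{array}{l}
Y_t(x,t)=-Y_x(x,t)\quad(0<x<1),\qquad Y(0,t)=y_1(t)-W(1,t),\\[2mm]
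\displaystyle\sigma(t)=y_1(t)-bW(1,t)+\frac q2e^{\lambda}\int_0^2W(x,t)\dd x
+\lambda\int_0^1e^{\lambda x}Y(x,t)\dd x .
\end{array}\right.
\end{equation}

\begin{lemma}\label{lempred}
Whatever the inputs and the initial states, $\sigma(t)=ah(t+1)$ for
$t\ge T_*-2$.
\end{lemma}

\begin{proof}
If $q=0$ and $t\ge1$, then $\sigma(t)=y_1(t)-bh(t-1)=ah(t+1)$ by \eqref{D}.
Now let $q$ be arbitrary and $t\ge2$. Then $W(x,t)=h(t-x)$ and
$Y(x,t)=\theta(t-x)$. Solving \eqref{ode} over $[t-1,t]$ gives
\[
S(t+1)=e^\lambda S(t)+\frac1a\int_0^1e^{\lambda x}\theta(t-x)\dd x .
\]
Hence $\sigma(t)=y_1(t)-bh(t-1)+\frac q2S(t+1)$, and this is $ah(t+1)$ by
\eqref{D}.
\end{proof}

Differentiating $\sigma$ and integrating by parts, we find
\begin{equation}\label{sigmadot}
\dot\sigma(t)=\dot y_1(t)+bW_x(1,t)+\Lambda(t),
\end{equation}
where
\[
\Lambda(t)=\frac q2e^\lambda[W(0,t)-W(2,t)]+\lambda[Y(0,t)-e^\lambda Y(1,t)]
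+\lambda^2\int_0^1e^{\lambda x}Y(x,t)\dd x .
\]
We fix any $\kappa>0$ and choose the control law
\begin{equation}\label{law}
u(t)=-\widehat F(t)+bW_x(1,t)-qW(1,t)-\Lambda(t)-\kappa\sigma(t).
\end{equation}
By \eqref{Fhat} and \eqref{sigmadot},
\begin{equation}\label{iff}
\mbox{\eqref{law} holds if and only if }\ \dot\sigma=-\kappa\sigma .
\end{equation}

The controller can always be started with $\sigma(0)=0$, using only $y(0)$.
Let $W_0$ be the polynomial of degree at most two with the values $y_0(0)$,
$y_1(0)/b$ and $-y_0(0)-4y_1(0)/b$ at $x=0,1,2$, and let
\[
Y_0(x)=[y_1(0)-W_0(1)](1-2x)e^{-\lambda x},\qquad v_0=0,\qquad
z_0(x)=-y_1(0).
\]
This state is compatible. Both integrals in \eqref{pred} vanish at $t=0$ (the
first by Simpson's rule), so $\sigma(0)=0$. We call this the {\em standard
initialization}.

All our closed-loop systems will be solved with the following lemma.

\begin{lemma}\label{volterra}
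Let $t_0\ge0$, $c\in L^\infty[t_0,\infty)$ and
$\nu\in L^2_{loc}[t_0,\infty)$. Let $L$ be a linear map from continuous to
measurable functions such that $|(Lh)(t)|\le C\max_{[-1,t+1]}|h|$ for
$t\ge t_0$. Then for each $\tau>t_0$, every $h\in H^1(-1,t_0+1)$ has exactly
one extension in $H^1(-1,\tau+1)$ such that
\[
a\dot h(t+1)+c(t)\dot h(t-1)+(Lh)(t)=\nu(t)\quad\mbox{a.e. on }[t_0,\tau].
\]
Moreover, $\|h\|_{H^1(-1,\tau+1)}\le
C_\tau\big(\|h\|_{H^1(-1,t_0+1)}+\|\nu\|_{L^2(t_0,\tau)}\big)$.
\end{lemma}

\begin{proof}
Proceed in steps of a fixed length $\delta\le1$ with $C\delta\le|a|/2$. On each
step the term $c(t)\dot h(t-1)$ is already known. After integration, the
equation is a fixed point problem for the continuous extension of $h$, with
contraction constant $1/2$ in the supremum norm. This gives a unique extension
and a bound for its supremum, and the equation then bounds $\dot h$ in $L^2$.
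Finitely many steps reach $\tau$.
\end{proof}

We say that a signal $\zeta$, computed causally from $y$, has {\em relative
degree one} on $[t_0,\infty)$ if
\begin{equation}\label{rd}
\dot\zeta(t)=a\dot h(t+1)+c(t)\dot h(t-1)+(Lh)(t)+g(t),
\end{equation}
where $c,L$ are as in Lemma \ref{volterra}, and neither $\zeta(t_0)$ nor
$g\in L^2_{loc}$ depends on how $h$ continues beyond $t_0+1$. By the lemma,
$\dot\zeta$ can then be prescribed freely, and it determines $h$.

The predictor $\sigma$ has relative degree one on $[0,\infty)$. To see this,
insert \eqref{D} and the translation formulas for $W,Y$ in \eqref{sigmadot}.
This gives \eqref{rd} with $c=b$ on $[0,1]$ and $c=0$ afterwards. The function
$g$ collects the terms that contain $W_0$ or $Y_0$. It vanishes for $t>2$, and
$\|g\|_{L^2}\le C(\|W_0\|_{H^1}+\|Y_0\|_{H^1})$.

\section{Well-posedness and finite-time stability of the closed-loop system}
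\label{secmain}

\subsection{The closed-loop system}

We now connect \eqref{plant}, \eqref{est}, \eqref{pred} and \eqref{law}. The
components $W,Y,z$ are measured in $H^1$.

\begin{theorem}\label{main}
Suppose that $f:\HH\to\RR$ is continuous and $d\in L^2_{loc}[0,\infty)$. For
every $X_0\in\HH$ and every compatible initial state of the controller, the
closed-loop system has a unique solution on each interval $[0,\tau]$, and hence
on $[0,\infty)$. It has the following properties, where $M$ depends only on
$p,q,\kappa$.
\begin{itemize}
\item[\rm(i)] With the standard initialization, $\|X(t)\|\le M\|X_0\|$ for all
$t\ge0$, and
\[
X(t)=0\quad\mbox{for all }t\ge T_* .
\]
Moreover, $W$ and $Y$ vanish for $t\ge T_*+1$.
\item[\rm(ii)] With any compatible initialization,
\[
\|(X(t),W(\cdot,t),Y(\cdot,t))\|\le Me^{-\kappa t}\|(X_0,W_0,Y_0)\|,
\qquad t\ge0,
\]
and $\widehat F(t)=F(t)$ for almost every $t\ge1$.
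\item[\rm(iii)] The remaining state $(v,z)$ is bounded if $d\in L^\infty$ or
$d\in L^2$. It tends to zero if $f(0)=0$ and $d\in L^2$, and it decays
exponentially if $f=0$ and $d=0$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{iff}, every solution satisfies
$\dot\sigma(t)=-\kappa\sigma(0)e^{-\kappa t}$. Since $\sigma$ has relative
degree one, exactly one $h$ with initial state $X_0$ has this property. It does
not depend on $f$ or $d$, and it determines $X,W,Y$. The boundary condition at
$x=1$ forces
\begin{equation}\label{u}
u=\Nc h-f(X)-d,
\end{equation}
which lies in $L^2_{loc}$ because $f(X(\cdot))$ is continuous. Then \eqref{est}
determines $v$ and $z$. Conversely, the functions so constructed satisfy
\eqref{plant}, \eqref{est} and \eqref{pred}, and they satisfy \eqref{law} by
\eqref{iff}. This proves existence and uniqueness.

Lemma \ref{lempred} gives
\begin{equation}\label{hexp}
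h(t)=a^{-1}\sigma(0)e^{-\kappa(t-1)},\qquad t\ge T_*-1 .
\end{equation}
For $t\ge T_*+1$, the triple $(X,W,Y)$ at time $t$ is a bounded linear function
of $h\in H^1(t-2,t+1)$, with a norm independent of $t$. So the estimate in (ii)
follows from \eqref{hexp} for these $t$, and from the bound in Lemma
\ref{volterra} for $t\le T_*+1$. The claim on $\widehat F$ is in Lemma
\ref{lemest}.

With the standard initialization, $\|(W_0,Y_0)\|\le C\|X_0\|$ and
$\sigma(0)=0$. Then $h=0$ on $[T_*-1,\infty)$, and (i) follows.

Finally, $\|\Nc h\|_{L^2(t,t+1)}$ decays exponentially and $f(X(t))\to f(0)$.
Hence (iii) follows from \eqref{u} and Lemma \ref{lemest}.
\end{proof}

\begin{remark}\label{implicit}
Our controller shares two features with that of \cite{ZW}. First, its $z$-part
differentiates the measurements; compare \cite[Remark 2.2]{ZW}. Second,
$\widehat F$ depends instantaneously on $u$, so that the control law is a
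relation between $u$ and $y$ which is solved together with the plant. In both
designs the closed-loop output $y$ is independent of $d$, while $u$ is not.
Section \ref{secsingle} shows that the second feature can be removed, and that
some form of the first is needed.
\end{remark}

\subsection{Optimality of the settling time}

A lower bound should cover implicit, multivalued, nonlinear and time-varying
laws. We therefore describe a controller only by the signals that it allows.

\begin{definition}\label{def}
A {\em controller} is a family $(\Kc_\tau)_{\tau>0}$, where $\Kc_\tau$ is a set
of pairs $(u,y)$ of signals on $[0,\tau]$, and restriction maps $\Kc_\tau$ into
$\Kc_{\tau'}$ for $\tau'<\tau$. A {\em closed-loop solution} on $[0,\tau]$ is a
solution of \eqref{plant} with $(u,y)\in\Kc_\tau$. A global closed-loop
solution is one that has this property for every $\tau$. The controller is
{\em causal} if, for $f=0$ and all $X_0\in\HH$ and $d\in L^\infty[0,\infty)$, a
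global closed-loop solution exists, and every closed-loop solution on a bounded
interval extends to a global one.
\end{definition}

The last condition says that what has been done up to time $\tau$ remains
acceptable whatever $d$ does afterwards. It holds whenever the closed-loop
system has a unique solution on every interval $[0,\tau]$, as in Theorem
\ref{main} with the standard initialization.

\begin{lemma}\label{extend}
Let $g$ and $r$ be Lipschitz on $[0,2]$, with $(\Dc g)(1)=r(1)$. Then $g$ has a
Lipschitz extension to $[-1,3]$ such that $\Dc g=r$ on $[0,2]$.
\end{lemma}

\begin{proof}
It suffices to satisfy the differentiated equation
\begin{equation}\label{diffD}
a\dot g(t+1)-\frac q2g(t+1)+b\dot g(t-1)+\frac q2g(t-1)=\dot r(t).
\end{equation}
For $t\in[1,2]$ this is a linear differential equation for $g$ on $[2,3]$,
with bounded forcing and given initial value $g(2)$. For $t\in[0,1]$ it is such
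an equation for $g$ on $[-1,0]$, with given final value $g(0)$.
\end{proof}

Call a Lipschitz function $g$ on $[-1,\tau+1]$ {\em hidden on} $[0,\tau]$ if
$g=\Dc g=0$ on $[0,\tau]$. Let $h$ be a closed-loop solution for a causal
controller, with $f=0$ and bounded $d$. Then $h+g$ is a closed-loop solution on
$[0,\tau]$ with the same $(u,y)$ and with the bounded disturbance $d+\Nc g$.
Extending this disturbance by zero, we conclude:
\begin{equation}\label{hidden}
\mbox{some global closed-loop solution equals $h+g$ on $[-1,\tau+1]$.}
\end{equation}

\begin{theorem}\label{lower}
Let $0\le T<T_*$ and $f=0$. For every causal controller there are closed-loop
solutions with $\|X_0\|+\|d\|_{L^\infty}$ arbitrarily small and $X(T)\ne0$.
Moreover, $\|X(T)\|$ is unbounded over the closed-loop solutions with
$X_0\in\HH$ and $d\in L^\infty$.
\end{theorem}

\begin{proof}
By \eqref{equiv}, $|h(T-1)|\le C\|X(T)\|$. If $T\le2$, then $h(T-1)$ is a
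nonzero linear functional of $X_0$, and we are done. Let $T>2$ and
$\tau=\max\{1,T-2\}$, so that $\tau<2$ and $T-1\le\tau+1$. We construct $g$,
hidden on $[0,\tau]$, with $g(T-1)\ne0$.

If $T<3$, take a Lipschitz $g$ on $[0,2]$ with
\[
g=0\mbox{ on }[0,1],\qquad g(T-1)=1,\qquad g(2)=0,\qquad\int_0^2g(s)\dd s=0 .
\]
If $T\ge3$, then $q\ne0$, and we take a Lipschitz $g$ on $[0,2]$ with
\[
g=0\mbox{ on }[0,\tau],\qquad g(2)=1,\qquad\int_0^2g(s)\dd s=1/\lambda .
\]
In both cases $(\Dc g)(1)=0$, so Lemma \ref{extend} with $r=0$ extends $g$ to a
function hidden on $[0,\tau]$. In the second case, \eqref{diffD} gives
$g(s)=e^{\lambda(s-2)}$ on $[2,3]$, so again $g(T-1)\ne0$.

Let $h$ be a closed-loop solution with $X_0=0$ and $d=0$, and apply
\eqref{hidden} to $\alpha g$, where $\alpha\in\RR$. The resulting solution has
$\|X_0\|+\|d\|_{L^\infty}\le C|\alpha|$ and
$C\|X(T)\|\ge|h(T-1)+\alpha g(T-1)|$. The last expression is unbounded in
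$\alpha$ and vanishes for only one value of $\alpha$.
\end{proof}

\section{A single-valued controller with prescribed decay}\label{secsingle}

We call a controller {\em single-valued} if for each $\tau$ and $y$ there is at
most one $u$ with $(u,y)\in\Kc_\tau$. Let $\zeta$ have relative degree one on
$[t_0,\infty)$ and let $\rho$ be a positive $C^1$ function. Consider the law
\begin{equation}\label{funnel}
u(t)=-\frac{e(t)}{\rho(t)-|e(t)|},\qquad
e=\dot\zeta+\Big(1-\frac{\dot\rho}\rho\Big)\zeta,
\end{equation}
defined for those $y$ for which $|e|<\rho$ almost everywhere. It is
single-valued, and it uses no bound on $f$ or $d$.

\begin{lemma}\label{lemfunnel}
Suppose that $f$ is locally Lipschitz, $d\in L^2_{loc}[0,\infty)$, the solution
is given up to time $t_0$, and $\zeta(t_0)=0$. Then \eqref{plant} and
\eqref{funnel} have a unique solution on every interval $[t_0,\tau]$, and
\[
|\zeta|\le\rho,\qquad|\dot\zeta|\le2\rho+|\dot\rho| .
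\]
\end{lemma}

\begin{proof}
We use $e$ as the unknown. It determines $\zeta$, and then $h$ by Lemma
\ref{volterra}. The map $e\mapsto h$ is affine and continuous from
$L^2(t_0,\tau)$ to $H^1(-1,\tau+1)$. The term $a\dot h(t+1)$ cancels in
$e-\Nc h$, so the equation $\Nc h=u+F$ becomes $e-u=G[e]$, where
\[
G[e]=f(X)+d+(b+c)\dot h(\cdot-1)+\frac q2[h(\cdot+1)+h(\cdot-1)]+Lh+g
+\Big(1-\frac{\dot\rho}\rho\Big)\zeta .
\]
The function $s\mapsto s+s/(\rho(t)-|s|)$ maps $(-\rho(t),\rho(t))$ onto $\RR$
and has derivative at least $1$. Its inverse $\Gamma_t$ is therefore
$1$-Lipschitz, and it depends continuously on $t$. The closed-loop system is
equivalent to
\begin{equation}\label{fixed}
e(t)=\Gamma_t(G[e](t)).
\end{equation}

Suppose that \eqref{fixed} has been solved up to a time $t_1\ge t_0$. For
$0<\delta\le1$, the continuations with $|e|\le\rho$ form a closed subset of
$L^2(t_1,t_1+\delta)$, of diameter $O(\sqrt\delta)$. The right-hand side of
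\eqref{fixed} maps this set into itself. Comparison with the continuation $e=0$
shows that, for small $\delta$, all the corresponding states $X(t)$,
$t_1\le t\le t_1+\delta$, lie in a ball around $X(t_1)$ on which $f$ is
Lipschitz. On this interval, $\dot h(t-1)$ does not depend on the continuation.
Hence
\[
|G[e](t)-G[\tilde e](t)|\le C\|e-\tilde e\|_{L^2(t_1,t_1+\delta)},
\]
with $C$ independent of $\delta$. Once $C\sqrt\delta<1$ we have a contraction,
which gives local existence and uniqueness. A solution on a bounded interval
$[t_0,t_2)$ satisfies $|e|<\rho$, so it lies in $L^2(t_0,t_2)$ and can be
continued past $t_2$. Thus the solution is global, and
$u=e-G[e]\in L^2_{loc}$.

Finally, $\xi=\zeta/\rho$ satisfies $\dot\xi+\xi=e/\rho$ and $\xi(t_0)=0$.
Hence $|\xi|\le1$ and $|\dot\xi|\le2$, and the two bounds follow.
\end{proof}

Given a continuous $\varphi:[0,\infty)\to(0,\infty)$ and $\gamma>0$, put
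\begin{equation}\label{rho}
\underline\varphi(t)=\min_{[0,t+4]}\varphi,\qquad
\rho(t)=\gamma\int_t^\infty\exp(-s)\,\underline\varphi(s)\dd s .
\end{equation}
Since $\underline\varphi$ is nonincreasing, both $\rho$ and $|\dot\rho|$ are at
most $\gamma\underline\varphi$.

\begin{theorem}\label{single}
Let $\varphi:[0,\infty)\to(0,\infty)$ be continuous. Apply \eqref{funnel} with
$\zeta=\sigma$, with the standard initialization of $W$ and $Y$, and with $\rho$
from \eqref{rho}, where $\gamma=\gamma(p,q)$ is small enough. Then for every
locally Lipschitz $f$, every $d\in L^2_{loc}[0,\infty)$ and every $X_0\in\HH$,
the closed-loop system has a unique solution, and
\[
\|X(t)\|\le M\|X_0\|+\varphi(t)\quad(t<T_*),\qquad
\|X(t)\|\le\varphi(t)\quad(t\ge T_*).
\]
The control satisfies $\|u+F\|_{L^2(t,t+1)}\le M(\|X(t)\|+\|X(t+1)\|)$. Here $M$
depends only on $p$ and $q$.
\end{theorem}

\begin{proof}
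Lemma \ref{lemfunnel} gives the solution, with
$|\sigma|+|\dot\sigma|\le4\gamma\underline\varphi$. For $t\ge T_*$, Lemma
\ref{lempred} and \eqref{equiv} yield
\begin{equation}\label{tail}
\|X(t)\|\le\frac{C_0}{|a|}\|\sigma\|_{H^1(t-2,t)}
\le C\gamma\underline\varphi(t-2)\le C\gamma\varphi(t).
\end{equation}
For $t<T_*$, Lemma \ref{volterra} gives
$\|X(t)\|\le M\|X_0\|+C\gamma\underline\varphi(0)$, and
$\underline\varphi(0)\le\varphi(t)$. The constant $C$ depends only on $p,q$,
and we take $\gamma=1/C$. The last estimate follows from $u+F=\Nc h$ and
\eqref{equiv}.
\end{proof}

For example, $\varphi(t)=\exp(-t^2)$ is allowed. By Theorem \ref{lower}, the
time $T_*$ cannot be lowered. We show next that $\varphi$ cannot be allowed to
vanish, and that a law which is Lipschitz in the undifferentiated measurements
cannot even give convergence.

\begin{lemma}\label{step}
Suppose that two solutions of the first two equations of \eqref{plant} have the
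same state at time $n\ge0$, and that their traces $w_x(1,\cdot)$ differ by $g$
on $[n,n+1]$. On this interval they have the same $y_0$, and their outputs $y_1$
differ by $\int_n^tg(s)\dd s$. Their states at time $n+1$ differ by $\Phi g$,
where $\Phi$ is linear and $\|\Phi g\|=\sqrt2\,\|g\|_{L^2(n,n+1)}$.
\end{lemma}

\begin{proof}
For $n\le t\le n+1$, the function $\int_n^{\max\{n,\,t+x-1\}}g(s)\dd s$ solves
the wave equation. It has zero state at $t=n$, zero traces at $x=0$, and Neumann
trace $g$ at $x=1$. By uniqueness for the equation $\Nc h=g$ (Lemma
\ref{volterra}), it is the difference of the two solutions. At $t=n+1$, both of
its first derivatives equal $g(n+x)$.
\end{proof}

\begin{proposition}\label{limits}
Consider a single-valued causal controller. Let $f=0$, $X_0\in\HH$ and $R>0$.
\begin{itemize}
\item[\rm(i)] For every $T>0$, some closed-loop solution with $|d|\le R$ has
$X(T)\ne0$.
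\item[\rm(ii)] Suppose that each $\Kc_\tau$ is the graph of a map from
$C([0,\tau];\RR^2)$ to $L^2(0,\tau)$ that is Lipschitz on bounded sets. Then
some closed-loop solution with $|d|\le R$ has $\|X(n)\|\ge R$ for all integers
$n\ge1$.
\end{itemize}
\end{proposition}

The Lipschitz condition in (ii) is met by the input-output map of every
well-posed linear system.

\begin{proof}
(i) Let $t_0=\max\{0,T-1\}$. Take two closed-loop solutions that coincide up to
$t_0$, with $d=0$ there, and that have $d=0$ and $d=R$ respectively after $t_0$.
If both have $X(T)=0$, then their functions $h$ agree on
$[-1,t_0+1]\cup[T-1,T+1]=[-1,T+1]$. On $[0,T]$ they then have the same $y$,
hence the same $u$, hence the same $d=\Nc h-u$. This is false.

(ii) Suppose that the solution has been chosen up to an integer time $n\ge0$.
Continue it over $[n,n+1]$ with $d=0$, obtaining $(X^0,u^0,y^0)$. For $j\ge1$,
continue it also with $d_j(t)=R\,{\rm sign}\sin(2\pi jt)$, obtaining
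$(X^j,u^j,y^j)$. Let $\mu(t)=\max_{[0,t]}|y^j-y^0|$. As long as $\mu(t)\le1$, we
have $\|u^j-u^0\|_{L^2(n,t)}\le\ell\mu(t)$, with $\ell>0$ independent of $j$ and
$t$. This follows by applying the Lipschitz condition on $[0,n+1]$ to the two
outputs held constant after $t$. The integral of $d_j$ over any interval is at
most $R/j$ in modulus, so Lemma \ref{step} gives
\[
\mu(t)\le\mu(s)+\ell\sqrt{t-s}\,\mu(t)+R/j,\qquad n\le s\le t .
\]
Starting from $\mu(n)=0$ and using steps of length at most $1/(4\ell^2)$, we
get $\mu(t)\le C/j$. For large $j$, the condition $\mu\le1$ therefore persists
up to $n+1$, and $u^j\to u^0$ in $L^2(n,n+1)$. Now
\[
X^j(n+1)=X^0(n+1)+\Phi(u^j-u^0)+\Phi d_j ,
\]
and $\Phi d_j$ tends weakly to zero. Hence
$\|X^j(n+1)\|^2\to\|X^0(n+1)\|^2+2R^2$. We keep a continuation with
$\|X^j(n+1)\|\ge R$ and proceed by induction.
\end{proof}

\section{A wave equation with unknown boundary coefficients}\label{secunknown}

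In this section the controller is not given $p$ or $q$, nor any bound on them.
In particular, it does not know whether the instability comes from a spring or
from a damper.

Holding a signal $\zeta$ of relative degree one at its initial value does not
require these coefficients. We use the cancellation scheme of Section
\ref{secest} in the form
\begin{equation}\label{hold}
\dot v=-v+u,\qquad z_t=z_x,\qquad z(1,t)=\zeta(t)-v(t),\qquad
u(t)=v(t)-z_x(1,t).
\end{equation}
If $\zeta(t_0)=0$, the zero initial state is compatible. Since
$z_x(1,t)=\dot\zeta+v-u$, the last equation in \eqref{hold} is equivalent to
$\dot\zeta=0$. So Lemma \ref{volterra} determines $h$, and \eqref{u} determines
$u$. As in Theorem \ref{main}, the closed-loop system has a unique solution,
and $\zeta=0$ along it.

\begin{theorem}\label{unknown}
Let $T>4$ and $\varepsilon>0$.
\begin{itemize}
\item[\rm(i)] There is a controller, depending only on $T$ and $\varepsilon$,
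with the following property. For all $p,q$ with $|p|\ne1$, all continuous $f$,
all $d\in L^2_{loc}[0,\infty)$ and all $X_0\in\HH$, the closed-loop system has a
unique solution on every $[0,\tau]$, and $X(t)=0$ for $t\ge T$. Moreover,
$\|X(t)\|\le M(\|X_0\|+\varepsilon)$ for all $t$, where $M=M(p,q,T)$.
\item[\rm(ii)] For every continuous $\varphi>0$ there is a single-valued
controller, independent of $p$ and $q$, for which the same holds for locally
Lipschitz $f$, with the two conclusions on $X$ replaced by
$\|X(t)\|\le\varphi(t)$ for $t\ge T$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\delta=\min\{1,(T-4)/2\}$ and $t_1=2+\delta$.

(i) On $[0,t_1]$ we apply \eqref{hold} to
\[
\zeta_1(t)=\left\{\begin{array}{ll}
y_1(t)-(1-t)y_1(0)-ty_0(0),&0\le t\le1,\\[1mm]
\theta(t)-\varepsilon\sin(2\pi(t-1)/\delta),&t\ge1 .
\end{array}\right.
\]
This signal is continuous, vanishes at $0$, and does not involve $p$ or $q$. By
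\eqref{D} it has relative degree one. Hence $\zeta_1=0$ on $[0,t_1]$, so that
$\theta$ takes both signs on $[1,1+\delta]$.

At time $t_1$, the functions
\[
S(t)=\int_{t-2}^ty_0(s)\dd s,\qquad\dot S(t)=y_0(t)-y_0(t-2),\qquad\theta(t-1)
\]
are known on $[2,t_1]$. By \eqref{ode}, they satisfy
$a\dot S(t)-\frac q2S(t)=\theta(t-1)$ there. If $S$ and $\dot S$ were linearly
dependent on $[2,t_1]$, then $S$ would be a constant multiple of a real
exponential. The same would hold for $\theta(\cdot-1)$, which takes both signs.
So they are independent, and with the column vector $V=(\dot S,-S/2)^\top$,
\[
\begin{bmatrix}a\\ q\end{bmatrix}
=\Big(\int_2^{t_1}V(t)V(t)^\top\dd t\Big)^{-1}\int_2^{t_1}V(t)\theta(t-1)\dd t .
\]
Thus the controller knows $p$ and $q$ exactly at time $t_1$.

For $t\ge t_1$ it computes $\sigma$ from \eqref{pred}, with $W(x,t)=y_0(t-x)$
and $Y(x,t)=\theta(t-x)$, and it restarts \eqref{hold} with
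\[
\zeta_2(t)=\sigma(t)-\sigma(t_1)\max\{0,\,1-(t-t_1)/\delta\}.
\]
By Lemma \ref{lempred}, $\sigma(t)=ah(t+1)$ for these $t$. So $\zeta_2$ has
relative degree one on $[t_1,\infty)$, and it vanishes at $t_1$. Hence
$\zeta_2=0$, which gives $h=0$ on $[3+2\delta,\infty)$ and $X(t)=0$ for
$t\ge4+2\delta$. The bound on $\|X(t)\|$ follows by applying Lemma
\ref{volterra} to each of the two stages.

(ii) We replace \eqref{hold} by \eqref{funnel} and use Lemma \ref{lemfunnel}.
In the first stage we take $\rho=\varepsilon/2$. Then
$|\zeta_1|\le\varepsilon/2$, so $\theta$ still takes both signs and the
identification is still exact. In the second stage we take $\rho$ from
\eqref{rho}, with $\gamma$ computed from the identified $p,q$. For $t\ge T$ we
have $\sigma=\zeta_2$ on $[t-2,t]$, so \eqref{tail} applies.
\end{proof}

Because of the probing signal, the string moves during $[0,T]$ even if $X_0=0$.
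Its amplitude $\varepsilon$ can be as small as we wish. The strict inequality
$T>4$ is necessary, even if only $q$ is unknown and the uncertainty is small.

\begin{proposition}\label{four}
Let $p=0$, $f=0$, and let $J$ be a nonempty open interval. No controller is
causal for all $q\in J$ and gives $X(4)=0$ for all closed-loop solutions with
$q\in J$, $X_0\in\HH$ and $d\in L^\infty$.
\end{proposition}

\begin{proof}
Suppose that there is such a controller. We write $\Dc_q,\Nc_q$ to show the
dependence on $q$. Fix $q_0\in J$ and a closed-loop solution $h$ for $q_0$ with
$h(1)\ne0$, which is a condition on $X_0$. Choose a Lipschitz $g$ on $[0,2]$
that vanishes on $[0,1]$, with $\int_0^2g=-\int_0^2h$ and
$g(2)=q_0\int_0^2g$. By Lemma \ref{extend}, it extends to a function hidden on
$[0,1]$. By \eqref{hidden}, we may therefore assume that $S(2)=0$ as well as
$h(1)\ne0$.

Let $q\in J$. Since $S(2)=0$, Lemma \ref{extend} gives a Lipschitz $g_q$ on
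$[-1,3]$ such that $g_q(t)=0$ and $(\Dc_qg_q)(t)=\frac12(q-q_0)S(t+1)$ for
$t\in[0,2]$. The function $h_q=h+g_q$ satisfies $h_q=h$ and
$\Dc_qh_q=\Dc_{q_0}h$ on $[0,2]$, and $\Nc_qh_q-\Nc_{q_0}h$ is bounded there.
So $h_q$ is a closed-loop solution on $[0,2]$ for the coefficient $q$, with the
same $(u,y)$ and a bounded disturbance. Its continuation has $X(4)=0$, whence
$h_q(3)=0$. By Lemma \ref{lempred} at $t=2$,
\[
y_1(2)-\frac12y_0(1)+q\int_0^1e^{qx}\theta(2-x)\dd x=0,\qquad q\in J .
\]
The left-hand side is entire in $q$, so it vanishes identically. Setting $q=0$
gives $y_1(2)=\frac12y_0(1)$. Uniqueness of the Laplace transform then gives
$\theta=0$ on $[1,2]$, so that $y_1(2)=y_0(1)$. Thus $h(1)=y_0(1)=0$, a
contradiction.
\end{proof}

\section{A wave equation with one measurement signal}\label{secone}

We return to known $p$ and $q$. A controller {\em uses only} a given scalar
output if it is as in Definition \ref{def}, with that output in place of $y$.
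An open-loop control is a special case.

\begin{theorem}\label{yzero}
Let $f=0$ and consider a causal controller that uses only $y_0$. For each $t$,
let $\widehat X(t)\in\HH$ be any function of the restriction of $(u,y_0)$ to
$[0,t]$. Then for all $X_0\in\HH$ and $d_0\in L^\infty[0,\infty)$ there are
signs $s_n=\pm1$ and a closed-loop solution, with $d=s_nd_0$ on $(n,n+1)$, such
that
\begin{equation}\label{obs}
\|X(n+1)-\widehat X(n+1)\|\ge\sqrt2\,\|d_0\|_{L^2(n,n+1)},\qquad
n=0,1,2,\ldots
\end{equation}
\end{theorem}

\begin{proof}
Suppose that the solution has been chosen up to time $n$. Continue it over
$[n,n+1]$ with $d=0$, obtaining $u$, $y_0$ and a final state $X^0$. Now keep
this $u$ and replace $d$ on $(n,n+1)$ by $d_0$ or by $-d_0$. By Lemma
\ref{step}, $y_0$ does not change on $[0,n+1]$. Both choices are therefore
closed-loop solutions, with the same $\widehat X(n+1)$. Their final states are
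$X^0\pm\Phi d_0$, and at least one of these is at distance $\|\Phi d_0\|$ or
more from $\widehat X(n+1)$. We keep that one and proceed by induction.
\end{proof}

\begin{remark}
Taking $d_0$ to be a nonzero constant, we see that no observer based on $y_0$
converges for all bounded $d$. Taking also $\widehat X=0$, we see that no causal
controller based on $y_0$ stabilizes the plant. This answers questions (I) and
(II) of \cite{ZW}, for both the spring and the damper. Smoothness of $d$ does
not help, since $d_0$ may be a smooth $1$-periodic function that vanishes near
the integers.

The constant in \eqref{obs} is sharp. For $t\ge2$, the values of $y_0$ on
$[t-2,t]$ determine $X(t-1)$, by Proposition \ref{flat}. Let $\widehat X(t)$ be
obtained by running the plant from this state for one time unit, with the known
$u$ and with $d=0$. By Lemma \ref{step}, the error has norm
$\sqrt2\,\|d\|_{L^2(t-1,t)}$.
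\end{remark}

One might hope to do better by moving the sensor, or by combining several
displacements into one signal. The next theorem rules this out. It covers
$y_1$, and every linear combination of $y_0$ and $y_1$.

\begin{theorem}\label{onesensor}
Let $p\ge0$ and let $m$ be a finite real Borel measure on $[0,1]$. No causal
controller that uses only $y_m(t)=\int w(x,t)\dd m(x)$ gives $X(t)\to0$ for all
closed-loop solutions with $f$ a bounded linear functional and $d\in L^\infty$.
\end{theorem}

\begin{proof}
If $m$ is concentrated at $0$, this follows from Theorem \ref{yzero}. Otherwise
let $\ell=\max{\rm supp}\,m>0$ and $\widehat m(s)=\int e^{sx}\dd m(x)$. For
$h(t)=e^{st}$, formula \eqref{rep} gives $y_m(t)=\Delta(s)e^{st}$, where
\[
\Delta(s)=\Big(a-\frac q{2s}\Big)\widehat m(s)
+\Big(b+\frac q{2s}\Big)\widehat m(-s).
\]
It also shows that $\Delta$ is the Laplace transform of a finite real measure
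on $[-\ell,\ell]$. We claim that $\Delta$ has a zero with $\Re s\ge0$.

There are real $s_j\to+\infty$ with
$s_j^{-1}\log|\widehat m(s_j)|\to\ell$. Otherwise $e^{-\ell's}\widehat m(s)$
would be bounded on the positive axis for some $\ell'\in(0,\ell)$. By the
Phragm\'en--Lindel\"of theorem it would be bounded for $\Re s\ge0$, and the
Paley--Wiener theorem would give ${\rm supp}\,m\subset[0,\ell']$. Since
$\widehat m(-s_j)$ is bounded,
\begin{equation}\label{asym}
\Delta(s_j)/\widehat m(s_j)\to a,\qquad\Delta(-s_j)/\widehat m(s_j)\to b .
\end{equation}

Suppose that the claim is false. If $p=0$, then $\Delta$ is even, so it has no
zeros at all. An even entire function of exponential type without zeros is
constant, and this contradicts \eqref{asym}. If $p>0$, consider
$N_\pm(s)=e^{-\ell s}\Delta(\pm s)$. These functions belong to $H^\infty$ of the
right half-plane and have the same modulus on the imaginary axis. We use two
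standard facts \cite[Chapters 5 and 8]{Hof}. If a function in $H^\infty$ is
analytic and has no zeros on the closed half-plane, then it is $e^{-\gamma s}$
times a bounded outer function, for some $\gamma\ge0$. An outer function
dominates in modulus every $H^\infty$ function with the same boundary modulus.
For $N_+$ we have $\gamma=0$, because $s_j^{-1}\log|N_+(s_j)|\to0$. Hence
$|N_-|\le|N_+|$, and \eqref{asym} gives $|b|\le|a|$. This is false for $p>0$,
and the claim is proved.

Let $\Delta(s_*)=0$ with $\Re s_*\ge0$, and let $Z(t)$ be the state trajectory
given by $h(t)=\Re e^{s_*t}$. It has $y_m=0$ and does not tend to zero. It stays
in a subspace of $\HH$ of dimension at most two, which consists of smooth
functions. Choose a bounded linear functional $f_*$ on $\HH$ that equals
$(\phi,\psi)\mapsto\phi'(1)$ on this subspace.

Suppose that a controller as in the statement exists, and let $X$ be a
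closed-loop solution with $f=0$ and $d=0$. Then $X(t)\to0$. The trajectory $X+Z$
has the same $y_m$, and its Neumann trace at $x=1$ is
\[
u+f_*(Z)=u+f_*(X+Z)-f_*(X).
\]
So it is a closed-loop solution with $f=f_*$ and with the bounded disturbance
$d=-f_*(X)$. It does not tend to zero, which is a contradiction.
\end{proof}

\section{Concluding remarks}

For the string \eqref{plant}, observed through its two end displacements, the
least settling time is $3$ if $q=0$ and $4$ otherwise. When the boundary
coefficients are unknown, the infimum is $4$ and is not attained. Single-valued
controllers cannot settle exactly, but they reach every positive decay profile
from the same times on. For the spring and the damper, two displacement signals
are necessary as well as sufficient.

Our designs, like that of \cite{ZW}, assume exact measurements and no delay in
the loop. We make no claim of robustness to either kind of error, and
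Proposition \ref{limits}(ii) shows that some sensitivity to the measurements
cannot be avoided. It would be useful to know the best accuracy that can be
reached for a given noise level when $d$ has some regularity.

\section{Appendix}

\noindent{\bf The proof of Proposition \ref{flat}.}
For $h\in H^1(-1,\tau+1)$, the function \eqref{rep} has d'Alembert's form. It
satisfies $w(0,t)=h(t)$ and
\begin{equation}\label{riemann}
w_t+w_x=(2a\dot h-qh)(t+x),\qquad w_t-w_x=(2b\dot h+qh)(t-x).
\end{equation}
Subtracting these at $x=0$ gives $w_x(0,t)=-p\dot h(t)-qh(t)$, which is the left
boundary condition.

Conversely, let $w=A(t+x)+B(t-x)$ satisfy the left boundary condition on
$[0,\tau]$. Then
\[
2a\dot y_0-qy_0=2\dot A,\qquad2b\dot y_0+qy_0=2\dot B\qquad
\mbox{a.e. on }[0,\tau].
\]
Since $ab\ne0$, we may extend $y_0$ to $[\tau,\tau+1]$ by solving the first
equation, and to $[-1,0]$ by solving the second. Call the result $h$. By
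\eqref{riemann}, the function \eqref{rep} has the same first derivatives as $w$
and the same trace at $x=0$. So it equals $w$.

Finally, fix $t$ and $(\phi,\psi)\in\HH$. By \eqref{riemann}, we have
$X(t)=(\phi,\psi)$ if and only if $h(t)=\phi(0)$ and
\[
(2a\dot h-qh)(t+x)=\psi(x)+\phi'(x),\qquad
(2b\dot h+qh)(t-x)=\psi(x)-\phi'(x)
\]
for almost every $x\in(0,1)$. These two linear initial value problems determine
a unique $h\in H^1(t-1,t+1)$, and the correspondence is bounded in both
directions, uniformly in $t$. This proves \eqref{equiv}, and also the
injectivity of $h\mapsto w$. \hfill$\Box$

\end{document}
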